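\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\um}{\mathcal{U}_{\m}}
\newcommand{\msa}{\m^{\rm sa}}
\newcommand{\asa}{\cA^{\rm sa}}
\newcommand{\sess}{\sigma_{\rm e}}
\newcommand{\e}{\varepsilon}
\newcommand{\lmax}{\ell_{\max}}

\begin{document}

\title{Exact Schur-Horn theorems in II$_\infty$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L51; Secondary 46L10, 47B15, 60E15}

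\begin{abstract}
Let $\cA$ be an abelian von Neumann subalgebra of a $\sigma$-finite II$_\infty$-factor $\m$, with trace-preserving conditional expectation $E_\cA$. For an arbitrary selfadjoint $b\in\m$ we determine the image under $E_\cA$ of the unitary orbit of $b$, with no closure taken. We also describe the image of the closed unitary orbit by an explicit list of spectral conditions. This answers a question of Argerami and Massey, who had found the closure of these sets in the measure topology. The description of the first set is valid in II$_1$-factors as well.
\end{abstract}

\maketitle

\section{Introduction}

For $x,y\in\RR^n$ one writes $x\prec y$, and says that $y$ \emph{majorizes} $x$, when
\[
\sum_{j=1}^n x_j=\sum_{j=1}^n y_j\qquad\text{and}\qquad
\sum_{j=1}^n (x_j-t)_+\leq\sum_{j=1}^n (y_j-t)_+,\quad t\in\RR .
\]
This is equivalent to the familiar condition on partial sums \cite{Bhatia}. Let $M_y$ be the diagonal matrix with entries $y$. The theorems of Schur \cite{Schur} and Horn \cite{Horn} state that
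\begin{equation}\label{eq:SH}
\{\operatorname{diag}(U M_yU^*):\ U\text{ unitary}\}=\{x\in\RR^n:\ x\prec y\},
\end{equation}
and Horn showed that real orthogonal matrices $U$ suffice.

In infinite dimension the set of diagonals of a selfadjoint operator is much harder to describe than its closure. In $B(H)$ the closure was found by A. Neumann \cite{Neumann}. Exact results were obtained by Kadison for projections \cite{Kadison}; by Arveson and Kadison, Kaftal and Weiss, and Loreaux and Weiss for positive compact operators \cite{AK,KW,LW}; and by M\"uller and Tomilov under a non-Blaschke condition \cite{MT}. Bownik and Jasper have given a nearly complete solution for selfadjoint operators \cite{BJ1,BJ2}, and recently a complete one in the compact case \cite{BJ3}.

In a factor of type II the diagonal is replaced by the trace-preserving conditional expectation $E_\cA$ onto an abelian subalgebra. For a masa in a II$_1$-factor, Arveson and Kadison \cite{AK} conjectured that majorization describes the image under $E_\cA$ of the closure of the unitary orbit $\um(b)$. After partial results in \cite{AM1,BR,DFHS}, this was proved by Ravichandran \cite{Rav}. For a diffuse abelian subalgebra of a $\sigma$-finite II$_\infty$-factor, Argerami and Massey \cite[Theorem 5.5]{AM} proved that
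\begin{equation}\label{eq:AM}
\overline{E_\cA(\um(b))}^{\,\cT}=\{a\in\asa:\ a\prec b\},\qquad b\in\msa,
\end{equation}
where $\cT$ is the measure topology. They observed that $E_\cA\big(\overline{\um(b)}^{\,\cT}\big)$ can be strictly smaller, and asked for a description of this set \cite[Remark 5.6]{AM}. Ravichandran \cite[Section 6]{Rav} derived Schur-Horn theorems in II$_\infty$-factors from the finite case, in particular an exact one for the closed orbit of a positive trace-class operator. To our knowledge the question has remained open for general $b$.

In this paper we determine both of the sets
\[
E_\cA(\um(b))\ \subset\ E_\cA\big(\overline{\um(b)}^{\,\cT}\big)
\]
for every $b\in\msa$. The larger set is described in Theorem \ref{teo:closed}: majorization must be supplemented by trace conditions at the two ends of the essential spectrum of $b$, and by a family of inequalities between these ends. The smaller set, which is the literal analogue of the left side of \eqref{eq:SH}, is described in Theorem \ref{teo:main}. Both descriptions rest on the notion of a \emph{potential}, a function $\ell:\RR\to[0,\infty]$ that stands in for the difference $\tau((b-t)_+)-\tau((a-t)_+)$ when both terms are infinite. An operator $a$ lies in the larger set exactly when a potential exists. It lies in the smaller one exactly when the potential can be chosen so that $a$ and $b$ are unitarily equivalent over its zero set, up to a controlled change in the multiplicities of countably many eigenvalues. Formula \eqref{eq:AM} follows, even with the norm closure.

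Several ideas come from earlier work. The excesses and interior inequalities in Theorem \ref{teo:closed}, and the decoupling at the zeros of a potential, have counterparts in $B(H)$ in \cite{BJ1,BJ2}. For finite measures, potentials and their irreducible components are standard in martingale transport \cite{BeJu}. Our use of a convex minorant is akin to the construction of shadow measures in \cite{BHN}. The main new step is Proposition \ref{pro:decomposition}, which splits an irreducible pair of infinite measures into finite pairs satisfying a strict form of majorization. Its proof is the same for all shapes of the essential spectrum.

Section \ref{sec:prelim} fixes notation and collects some standard facts. In Section \ref{sec:finite} we solve the problem for strictly majorized pairs in a II$_1$-factor. Section \ref{sec:potentials}, which involves only measures on the line, develops the theory of potentials. In Section \ref{sec:SH} we prove the two Schur-Horn theorems and specialize them to some classes of operators.

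\section{Preliminaries}\label{sec:prelim}

Throughout, $\m$ is a $\sigma$-finite factor of type II$_1$ or II$_\infty$ with identity $I$ and a faithful normal semifinite trace $\tau$, not necessarily normalized. Two projections in $\m$ are equivalent if and only if they have the same trace. We write $p^x(S)$ for the spectral projections of $x\in\msa$, $\um$ for the unitary group, and $p^\perp=I-p$. A \emph{partition of $I$} is a countable family of orthogonal projections with sum $I$. The measure topology $\cT$ has as basic neighborhoods of $0$ the sets of those $x$ with $\|xp\|<\e$ for some projection $p$ with $\tau(p^\perp)<\e$.

We always denote by $\cA$ a unital abelian von Neumann subalgebra of $\m$ with a normal trace-preserving conditional expectation $E_\cA$; equivalently, $\tau|_\cA$ is semifinite. If $\tilde\cA$ is a masa containing $\cA$, then $\tilde\cA$ is diffuse, $\tau|_{\tilde\cA}$ is semifinite, and $E_\cA=E_\cA\circ E_{\tilde\cA}$. So, when solving $E_\cA(x)=a$ for a given $a\in\cA$, we may assume that $\cA$ is diffuse.

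By a \emph{measure} we mean a positive Borel measure on $\RR$ that has bounded support and is a countable sum of finite measures. Points may have infinite mass. Countably many measures always have $[0,\infty]$-valued densities, unique almost everywhere, with respect to a single finite measure. We write $\nu(f)=\int f\,d\nu$ and $|\nu|=\nu(\RR)$. Let $K(\nu)$ be the compact set of points all of whose neighborhoods have infinite measure. Then $\nu$ is finite on each compact set disjoint from $K(\nu)$. Put
\[
C_\nu(t)=\int (y-t)_+\,d\nu(y),\qquad P_\nu(t)=\int (t-y)_+\,d\nu(y).
\]
If $\nu$ is finite, these functions are convex and $|\nu|$-Lipschitz, $C_\nu''=P_\nu''=\nu$, and $C_\nu-P_\nu$ depends only on the mass and the first moment of $\nu$. If $\nu$ is infinite we set
\[
\alpha=\min K(\nu),\qquad \beta=\max K(\nu).
\]
Then $P_\nu$ is finite and continuous on $(-\infty,\alpha)$ and infinite on $(\alpha,\infty)$, while $C_\nu$ is finite and continuous on $(\beta,\infty)$ and infinite on $(-\infty,\beta)$.

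The \emph{distribution} of $x\in\msa$ is the measure $m_x(S)=\tau(p^x(S))$, and $K(m_x)$ is the essential spectrum $\sess(x)$. We abbreviate
\[
C_x(t)=C_{m_x}(t)=\tau((x-t)_+),\qquad P_x(t)=P_{m_x}(t)=\tau((t-x)_+).
\]
If $x$ is regarded as an element of a corner $p\m p$, its distribution is computed there and has mass $\tau(p)$. When $\tau(I)<\infty$ we have $C_x(t)=\max\{\tau((x-t)h):0\leq h\leq I\}$. Hence
\begin{equation}\label{eq:pinching}
|C_x-C_y|\leq\|x-y\|_1,\qquad C_{\Phi(x)}\leq C_x,
\end{equation}
where $\Phi(x)=\sum_j f_jxf_j$ is the \emph{pinching} by any partition $\{f_j\}$ of $I$.

Let $\lambda_s(x)=\min\{t:\tau(p^x(t,\infty))\leq s\}$, $0\le s<\tau(I)$, be the upper spectral scale, and let $U_s(x)=\int_0^s\lambda_r(x)\,dr$. In a II$_\infty$-factor, following \cite{AM}, we write $a\prec b$ if $U_s(a)\leq U_s(b)$ and $U_s(-a)\leq U_s(-b)$ for all $s>0$. The set $\{a\in\msa:a\prec b\}$ is convex and $\cT$-closed \cite[Section 4]{AM}. For a pair of operators $a,b$, the letters $\alpha,\beta$ always refer to $\nu=m_b$.

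\begin{lem}\label{lem:majorization}
Let $\m$ be of type II$_\infty$ and $a,b\in\msa$. Then $a\prec b$ if and only if $P_a\leq P_b$ on $(-\infty,\alpha)$ and $C_a\leq C_b$ on $(\beta,\infty)$.
\end{lem}

\begin{proof}
We have $C_x(t)=\int_0^\infty(\lambda_s(x)-t)_+\,ds$. Since $\lambda_s(x)$ is non-increasing in $s$, this gives $C_x(t)=\sup_{s>0}\,(U_s(x)-st)$ and $U_s(x)=\min_t\,(st+C_x(t))$. So $U_s(a)\leq U_s(b)$ for all $s$ if and only if $C_a\leq C_b$ on $\RR$. The last inequality is trivial on $(-\infty,\beta)$, and it passes from $(\beta,\infty)$ to $\beta$ by monotone convergence. The same argument applies to $-a,-b$.
\end{proof}

\begin{lem}\label{lem:orbit}
For $b\in\msa$, the norm closure and the $\cT$-closure of $\um(b)$ both consist of the operators $x\in\msa$ such that $m_x(W)=m_b(W)$ for every open $W\subset\RR$.
\end{lem}

\begin{proof}
Two normal operators in a von Neumann algebra are approximately unitarily equivalent in norm if and only if their spectral projections for each open set are equivalent \cite[Theorem 1.3]{Sherman}. This proves the assertion on the norm closure. Suppose now that $u_nbu_n^*\to x$ in measure, with $u_n\in\um$. Then $x$ is selfadjoint and $u_n^*xu_n\to b$ in measure. For a continuous $f\geq0$, polynomial approximation gives $u_nf(b)u_n^*\to f(x)$ and $u_n^*f(x)u_n\to f(b)$ in measure. The trace is lower semicontinuous in measure on positive operators \cite[Theorem 3.5]{FK}, so $\tau(f(x))=\tau(f(b))$. Now let $f$ increase to $1_W$.
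\end{proof}

The next lemma is a form of Lyapunov's convexity theorem. We prove it by the extreme point method of Lindenstrauss \cite{Lind}.

\begin{lem}\label{lem:lyapunov}
Let $\cB\subset\m$ be a diffuse abelian von Neumann subalgebra on which $\tau$ is semifinite. Let $x\in\cB^{\rm sa}$, and suppose that $m_x=\sum_{i\geq1}\nu_i$ with each $\nu_i$ finite. For each $i$ let $\cF_i$ be a finite set of locally bounded real Borel functions containing the constant $1$. Then there is a partition $\{q_i\}\subset\cB$ of $I$ with $\tau(f(x)q_i)=\nu_i(f)$ for all $i$ and all $f\in\cF_i$.
\end{lem}

\begin{proof}
Assume first that $\tau(I)<\infty$. Consider the sequences $(h_i)$ in $\cB^+$ with $\sum_ih_i\leq I$ and $\tau(f(x)h_i)=\nu_i(f)$ for $f\in\cF_i$. They form a convex set which is compact in the product of the weak$^*$ topologies and contains $h_i=(d\nu_i/dm_x)(x)$. Taking $f=1$ shows that $\sum_i h_i=I$ for all of them. Let $(h_i)$ be an extreme point. If $h_ih_j\neq0$ with $i\neq j$, then $h_i,h_j\geq\e q$ for some $\e>0$ and some nonzero projection $q\in\cB$. As $\cB q$ is infinite-dimensional, it contains a selfadjoint $h$ with $0<\|h\|\leq\e$ and $\tau(f(x)h)=0$ for $f\in\cF_i\cup\cF_j$. Replacing $(h_i,h_j)$ by $(h_i\pm h,h_j\mp h)$ contradicts extremality. So the $h_i$ are orthogonal projections.

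In general, take a partition $\{e_j\}\subset\cB$ of $I$ into finite projections, and let $\nu^j$ be the distribution of $xe_j$ in $e_j\m e_j$. Let $u_j$ and $v_i$ be finite-valued densities of $\nu^j$ and $\nu_i$ with respect to one finite measure, so that $\sum_ju_j=\sum_iv_i$ almost everywhere. Let $\nu_{ij}$ be the measure whose density is the length of
\[
\Big[\sum_{k<i}v_k,\sum_{k\leq i}v_k\Big]\cap\Big[\sum_{k<j}u_k,\sum_{k\leq j}u_k\Big].
\]
Then $\sum_i\nu_{ij}=\nu^j$ and $\sum_j\nu_{ij}=\nu_i$. Apply the finite case in each $\cB e_j$ and add over $j$.
\end{proof}

\section{Majorization in II$_1$-factors revisited}\label{sec:finite}

The finite pieces of our construction will satisfy the following form of majorization.

\begin{fed}
Let $\mu,\nu$ be nonzero finite measures. We say that $\mu$ is \emph{strictly majorized} by $\nu$, and write $\mu\lhd\nu$, if they have the same mass and first moment, and $C_\mu<C_\nu$ on the convex hull of the support of $\mu$. For operators, $a\lhd b$ means $m_a\lhd m_b$.
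\end{fed}

In this situation $C_\nu-C_\mu=P_\nu-P_\mu\geq0$ on all of $\RR$, because $C_\mu$ vanishes to the right of the support of $\mu$ and $P_\mu$ vanishes to its left.

We show that $a\lhd b$ allows an exact solution within the unitary orbit. This belongs to the circle of results of \cite{Rav}, and we claim no novelty for it. Rotating by an $\cA$-valued angle and iterating on the unsolved corner are ideas from that paper. We include a short proof of the precise statement that we need.

\begin{lem}\label{lem:step}
Let $\m$ be of type II$_1$ with $\tau(I)=1$, let $\cA$ be diffuse, and let $a\in\asa$, $b\in\msa$ satisfy $a\lhd b$. Then there are $u\in\um$ and a projection $p\in\cA$ with $\frac13\leq\tau(p)\leq\frac12$ such that
\[
E_\cA(ubu^*)\,p=ap,\qquad ap^\perp\lhd p^\perp ubu^*p^\perp\ \text{ in }p^\perp\m p^\perp .
\]
\end{lem}

\begin{proof}
Let $[r,s]$ be the convex hull of $\sigma(a)$, and choose $\e>0$ with $C_b-C_a>2\e$ on $[r-\e,s+\e]$. Since $\cA$ is diffuse, $a=\int_0^1\lambda_t(a)\,de(t)$ for an increasing family of projections $e(t)\in\cA$ with $\tau(e(t))=t$. Fix an integer $k\geq10$ so large that $f_+=e(1/k)$ and $f_-=e(1-1/k)^\perp$ satisfy $af_+\geq(s-\e/4)f_+$ and $af_-\leq(r+\e/4)f_-$. Put $a_1=a+\e(f_+-f_-)$ and $\eta=\e/(4k)$. Then
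\begin{equation}\label{eq:reserve}
(a_1-t)_+-(a-t)_+\geq\tfrac{3\e}4f_+-\tfrac\e4f_-,\qquad t\in[r,s],
\end{equation}
and the right side has trace $2\eta$.

Let $n$ be a large multiple of $2k$; the symbol $o(1)$ refers to $n\to\infty$. Extend the projections $e_{jj}=e(j/n)-e((j-1)/n)$, $1\le j\le n$, to a system of matrix units $\{e_{jl}\}$ in $\m$, and let $\Phi$ be the pinching by the $e_{jj}$. Let
\[
v=\sum_{j\text{ odd},\ n/k<j<n-n/k}e_{j+1,j},\qquad q=v^*v,\qquad q'=vv^* .
\]
Thus $q+q'+f_++f_-=I$ and $\frac25\leq\tau(q)\leq\frac12$. Let $x$ be obtained from $a$ by averaging over each block $e_{jj}+e_{j+1,j+1}$ with $j$ odd. Then $\|x-a\|_1=o(1)$. Similarly, after replacing $b$ by a unitary conjugate, there is a real linear combination $y$ of the $e_{jj}$ with $\tau(y)=\tau(b)$ and $\|y-b\|_1=o(1)$. Put
\[
x'=x+\e(f_+-f_-)+\eta(q'-q).
\]
We have $\tau(x')=\tau(y)$, $\sigma(x')\subset[r-\e,s+\e]$ and $\|x'-a\|_1\leq\e+o(1)$. By \eqref{eq:pinching}, $x'\lhd y$ for large $n$. So Horn's theorem gives a real orthogonal matrix $O$, in the units $e_{jl}$, such that the real symmetric matrix $S=OyO^*$ has diagonal $x'$. Put $T=ObO^*$, so that $\|T-S\|_1=o(1)$.

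For $\varphi\in\cA q$ with $0\leq\varphi\leq\frac\pi2q$, let $w_\varphi=\exp(i(v\varphi+\varphi v^*))$. This unitary commutes with $x$ and $f_\pm$, and with $e_{jj}+e_{j+1,j+1}$ and $e_{j,j+1}+e_{j+1,j}$ for odd $j$. Since $S$ is real symmetric, it follows that
\begin{equation}\label{eq:rotated}
\Phi(w_\varphi^*Sw_\varphi)=x+\e(f_+-f_-)+\eta\,\Phi(w_\varphi^*(q'-q)w_\varphi).
\end{equation}
Therefore, uniformly in $\varphi$,
\begin{equation}\label{eq:close}
\|\Phi(w_\varphi^*Tw_\varphi)-a_1\|_1\leq\eta+o(1).
\end{equation}
From $w_\varphi q=q\cos\varphi+iv\sin\varphi$ we get
\begin{equation}\label{eq:trig}
E_\cA(w_\varphi^*Tw_\varphi)\,q=h_0\cos^2\varphi+h_1\sin^2\varphi+h_2\sin\varphi\cos\varphi,
\end{equation}
with selfadjoint $h_0,h_1,h_2\in\cA q$ independent of $\varphi$. Take $\varphi=0$ and $\varphi=\frac\pi2q$ in \eqref{eq:rotated}, and use $E_\cA\circ\Phi=E_\cA$. This gives
\[
\|h_0-(a-\eta)q\|_1=o(1),\qquad \|h_1-(a+\eta)q\|_1=o(1).
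\]
Identify $\cA$ with an $L^\infty$ space, and let $p\leq q$ be the projection onto the part of $q$ where $h_0\leq a\leq h_1$. By Chebyshev's inequality $\tau(q-p)=o(1)$. At each point of $p$, let $\varphi$ be the least angle in $[0,\pi/2]$ for which the right side of \eqref{eq:trig} equals $a$, and put $\varphi=0$ elsewhere. This function is measurable, and $u=w_\varphi^*O$ satisfies $E_\cA(ubu^*)p=ap$.

It follows that $b_1=p^\perp ubu^*p^\perp$ has the same trace as $ap^\perp$. Its pinching by the projections $e_{jj}p^\perp$ is $p^\perp\Phi(ubu^*)p^\perp$. By \eqref{eq:pinching}, \eqref{eq:close} and \eqref{eq:reserve}, in the corner $p^\perp\m p^\perp$ we have
\[
C_{b_1}\geq C_{a_1p^\perp}-\eta-o(1)\geq C_{ap^\perp}+\eta-o(1)\quad\text{on }[r,s].
\]
So all the assertions hold for large $n$.
\end{proof}

\begin{teo}\label{teo:finite}
Let $\m$ be of type II$_1$, let $\cA$ be diffuse, and let $a\in\asa$, $b\in\msa$ satisfy $a\lhd b$. Then $a\in E_\cA(\um(b))$.
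\end{teo}

\begin{proof}
Normalize $\tau$ and apply Lemma \ref{lem:step} repeatedly, each time in the remaining corner. We obtain orthogonal projections $p_n\in\cA$ with $\tau(I-p_1-\dots-p_n)\leq(2/3)^n$, and unitaries $u_n$ that act as the identity on $p_1+\dots+p_{n-1}$. The products $w_n=u_n\cdots u_1$ satisfy $E_\cA(w_nbw_n^*)p_j=ap_j$ for $j\leq n$. Since $\|w_{n+1}-w_n\|_2\leq2(2/3)^{n/2}$, they converge in $\|\cdot\|_2$ to a unitary $w$, and $E_\cA(wbw^*)=a$.
\end{proof}

\section{Majorization and potentials for infinite measures}\label{sec:potentials}

For finite measures in the majorization order, the function $\ell=P_\nu-P_\mu\geq0$ solves $\ell''=\nu-\mu$. We need a form of this equation that involves no subtraction. For a triple $r<t<s$ we always write $t=\theta r+(1-\theta)s$, and we consider the tent function
\begin{equation}\label{eq:tent}
\begin{split}
g_{r,t,s}(y)&=\big(\min\{\theta(y-r),(1-\theta)(s-y)\}\big)_+\\
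&=\theta(r-y)_++(1-\theta)(s-y)_+-(t-y)_+\\
&=\theta(y-r)_++(1-\theta)(y-s)_+-(y-t)_+ .
\end{split}
\end{equation}

\begin{fed}\label{def:potential}
A \emph{potential} for a pair of measures $(\mu,\nu)$ is a lower semicontinuous function $\ell:\RR\to[0,\infty]$ with bounded support such that, for all $r<t<s$,
\begin{equation}\label{eq:potential}
\ell(t)+\nu(g_{r,t,s})=\theta\,\ell(r)+(1-\theta)\,\ell(s)+\mu(g_{r,t,s}).
\end{equation}
\end{fed}

Taking $r,t$ far to the left, or $t,s$ far to the right, we see that a potential satisfies
\begin{equation}\label{eq:onesided}
P_\nu=P_\mu+\ell,\qquad C_\nu=C_\mu+\ell .
\end{equation}

\begin{rem}\label{rem:local}
Let $\ell$ be a potential, and suppose that $\ell(t)=0$ and $t\notin K(\nu)$. Then \eqref{eq:potential} shows that $\ell$, $\mu$ and $\nu$ are all finite on some open interval $W\ni t$, and that $\ell+P_{\mu|_W}-P_{\nu|_W}$ is affine on $W$. So $\ell''=\nu-\mu$ on $W$ in the usual sense.
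\end{rem}

\begin{lem}\label{lem:check}
Let $\ell:\RR\to[0,\infty]$ be lower semicontinuous and satisfy \eqref{eq:onesided}. If $\nu$ is infinite, assume also that \eqref{eq:potential} holds whenever $\alpha\leq r<t<s\leq\beta$. Then $\ell$ is a potential for $(\mu,\nu)$.
\end{lem}

\begin{proof}
By \eqref{eq:onesided}, $\ell$ has bounded support. Let $g=g_{r,t,s}$. By \eqref{eq:tent}, $\nu(g)+P_\nu(t)=\theta P_\nu(r)+(1-\theta)P_\nu(s)$, and likewise for $\mu$. Inserting \eqref{eq:onesided}, we obtain \eqref{eq:potential} with $P_\mu(t)$ added to both sides. So \eqref{eq:potential} holds if $P_\mu(t)<\infty$, and symmetrically if $C_\mu(t)<\infty$.

Otherwise $P_\mu,P_\nu,C_\mu,C_\nu$ are all infinite at $t$, so $\nu$ is infinite and $\alpha\leq t\leq\beta$. Suppose that $r<\alpha$, and take $r'\in(r,\alpha)$. Both measures are finite on $(-\infty,r']$, since $P_\mu\leq P_\nu<\infty$ on $(-\infty,\alpha)$. Hence both are infinite on $[r',t]$, where $g$ has a positive minimum, and \eqref{eq:potential} reads $\infty=\infty$. The case $s>\beta$ is symmetric, and the remaining case is the hypothesis.
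\end{proof}

We now decide when two infinite measures $\mu,\nu$ have a potential. By \eqref{eq:onesided} it is necessary that
\begin{equation}\label{eq:exterior}
P_\mu\leq P_\nu\ \text{ on }(-\infty,\alpha),\qquad C_\mu\leq C_\nu\ \text{ on }(\beta,\infty).
\end{equation}
Assuming this, we define the \emph{excesses}, as in \cite{BJ1,BJ2}, by
\[
\sigma_-=\liminf_{t\uparrow\alpha}\,(P_\nu(t)-P_\mu(t)),\qquad
\sigma_+=\liminf_{t\downarrow\beta}\,(C_\nu(t)-C_\mu(t)).
\]
For $\alpha<t<\beta$ we put
\[
g_t=g_{\alpha,t,\beta},\qquad
R(t)=\mu(g_t)+\frac{\beta-t}{\beta-\alpha}\,\sigma_-+\frac{t-\alpha}{\beta-\alpha}\,\sigma_+ .
\]

\begin{pro}\label{pro:explicit}
A pair $(\mu,\nu)$ of infinite measures has a potential if and only if \eqref{eq:exterior} holds together with the following:
\begin{enumerate}
\item if $\alpha=\beta$, then $P_\mu(\alpha)<\infty$ implies $\sigma_-\leq\sigma_+$, and $C_\mu(\beta)<\infty$ implies $\sigma_+\leq\sigma_-$;
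\item if $\alpha<\beta$, then $P_\mu(\beta)+\sigma_+=C_\mu(\alpha)+\sigma_-=\infty$, and $\nu(g_t)\leq R(t)$ for $\alpha<t<\beta$.
\end{enumerate}
In that case there is a largest potential $\lmax$. It equals $P_\nu-P_\mu$ on $(-\infty,\alpha)$ and $C_\nu-C_\mu$ on $(\beta,\infty)$. If $\alpha=\beta$, then $\lmax(\alpha)=\min\{\sigma_-,\sigma_+\}$. If $\alpha<\beta$, then
\[
\lmax(\alpha)=\sigma_-,\qquad\lmax(\beta)=\sigma_+,\qquad \lmax(t)=R(t)-\nu(g_t)\quad(\alpha<t<\beta),
\]
where $\infty-\infty$ is read as $\infty$.
\end{pro}

\begin{proof}
Under \eqref{eq:exterior}, monotone convergence gives
\begin{equation}\label{eq:excess}
P_\nu(\alpha)=P_\mu(\alpha)+\sigma_-,\qquad C_\nu(\beta)=C_\mu(\beta)+\sigma_+ .
\end{equation}
Let $\ell$ be a potential. By \eqref{eq:onesided} it is given by the stated formulas outside $[\alpha,\beta]$. Lower semicontinuity gives $\ell(\alpha)\leq\sigma_-$ and $\ell(\beta)\leq\sigma_+$. By \eqref{eq:onesided} and \eqref{eq:excess}, the first of these is an equality if $P_\mu(\alpha)<\infty$, and the second if $C_\mu(\beta)<\infty$. This proves (1). If $\alpha<\beta$, then $P_\nu(\beta)=C_\nu(\alpha)=\infty$, so \eqref{eq:onesided} yields the equalities in (2). Moreover \eqref{eq:potential} gives $\ell(t)+\nu(g_t)\leq R(t)$. So the conditions are necessary, and $\ell\leq\lmax$.

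Conversely, assume the conditions. We apply Lemma \ref{lem:check} to $\lmax$. By symmetry it is enough to check the first identity in \eqref{eq:onesided}. It holds for $t<\alpha$ by definition, and for $t=\alpha$ by \eqref{eq:excess} and, if $\alpha=\beta$, condition (1). For $t>\beta$ both sides are infinite, because $\emptyset\ne K(\mu)\subset[\alpha,\beta]$ by \eqref{eq:exterior}. If $\alpha=\beta$, then $\lmax$ is clearly lower semicontinuous and we are done.

Let $\alpha<\beta$. The identity at $t=\beta$ is part of (2). The functions $g_t$ are all dominated by a fixed multiple of any one of them, so $R$ is either identically infinite or everywhere finite. In the first case $\lmax=\infty$ on $(\alpha,\beta)$. It is then lower semicontinuous, and all the remaining identities read $\infty=\infty$.

In the second case $\lmax|_{[\alpha,\beta]}$ is finite and continuous by dominated convergence, so $\lmax$ is again lower semicontinuous. With $g_\alpha=g_\beta=0$, we have $g_t-\theta g_r-(1-\theta)g_s=g_{r,t,s}$ for triples in $[\alpha,\beta]$, and this gives \eqref{eq:potential} for such triples. Finally $\sigma_+<\infty$, so $P_\mu(\beta)=\infty$. Since $\mu(g_t)<\infty$, this forces $\mu(-\infty,t)=\infty$ for every $t\in(\alpha,\beta)$. Hence $P_\mu=P_\nu=\infty$ on $(\alpha,\beta)$, as required.
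\end{proof}

The \emph{components} of a potential $\ell$ are the connected components of the open set $\{\ell>0\}$. For a component $J$ and an endpoint $t$ of $J$, put
\begin{equation}\label{eq:Lambda}
D(J,t)=\liminf_{J\ni y\to t}\frac{\ell(y)}{|y-t|},\qquad
\Lambda(J,t)=\begin{cases}[0,D(J,t)]&\text{if }t\in K(\nu|_J),\\ \{D(J,t)\}&\text{otherwise.}\end{cases}
\end{equation}
Thus $\Lambda(J,t)$ is a subset of $[0,\infty]$.

\begin{fed}
A pair $(\mu,\nu)$ is \emph{irreducible} on $J=(c,d)$ if $\mu$ is carried by $J$, $\nu$ is carried by $[c,d]$, and there is a potential $\ell$ with $\{\ell>0\}=J$, $\nu\{c\}\leq D(J,c)$ and $\nu\{d\}\leq D(J,d)$.
\end{fed}

\begin{lem}\label{lem:component}
Let $J=(c,d)$ be a component of a potential $\ell$ for $(\mu,\nu)$. Let $z_c\in\Lambda(J,c)$, $z_d\in\Lambda(J,d)$, and put
\[
\mu_J=\mu|_J,\qquad \nu_J=\nu|_J+z_c\delta_c+z_d\delta_d .
\]
Then $|\mu_J|=|\nu_J|$, and $(\mu_J,\nu_J)$ is irreducible on $J$ with potential $1_J\ell$.
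\end{lem}

\begin{proof}
Fix $s\in(c,d]$. As $t\downarrow c$, the function $\frac{s-c}{t-c}\,g_{c,t,s}(y)$ increases to $(s-y)1_{(c,s)}(y)$. Multiply \eqref{eq:potential} for the triple $c<t<s$ by $\frac{s-c}{t-c}$ and take lower limits. Since $\ell(c)=0$, we get
\[
(s-c)D(J,c)+P_{\nu|_J}(s)=\ell(s)+P_{\mu_J}(s).
\]
If $z_c\neq D(J,c)$, then $P_{\nu|_J}(s)=\infty$. So in all cases $P_{\nu_J}=P_{\mu_J}+1_J\ell$ on $(-\infty,d]$. Symmetrically, $C_{\nu_J}=C_{\mu_J}+1_J\ell$ on $[c,\infty)$. Adding the first identity at $d$ to the second at $c$ gives $(d-c)|\nu_J|=(d-c)|\mu_J|$. The equality of the masses extends both identities to $\RR$. Since \eqref{eq:potential} is inherited for triples in $[c,d]$, Lemma \ref{lem:check} applies.
\end{proof}

The next lemma is the main technical step. It finds, inside an irreducible pair, a strictly majorized finite pair that covers prescribed parts of both measures.

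\begin{lem}\label{lem:key}
Let $(\mu,\nu)$ be irreducible on $J=(c,d)$ with potential $\ell$. Let $\mu_0\leq\mu$ and $\nu_0\leq\nu$ be finite measures such that $\mu_0$ and $\rho=\nu_0|_J$ have compact support in $J$. Then there are finite measures $\mu'\lhd\nu'$ with
\[
\mu_0\leq\mu'\leq\mu,\qquad \tfrac14\nu_0\leq\nu'\leq4\nu,\qquad P_{\nu'}-P_{\mu'}\leq4\ell .
\]
\end{lem}

\begin{proof}
\emph{Step 1: approximation of $\ell$ from below.} Choose finite measures $\mu_0\leq\mu_1\leq\cdots$, with compact supports in $J$, that increase to $\mu$. Let $H_n$ be the greatest convex minorant on $[c,d]$ of $\ell+P_{\mu_n}-P_\rho$. The latter function is lower semicontinuous, and finite at $c$ and $d$. So $H_n$ is finite and continuous on $[c,d]$. Put $\ell_n=H_n-P_{\mu_n}+P_\rho$. The two-point formula for the convex minorant reads
\begin{equation}\label{eq:minorant}
\ell_n(t)=\min\big\{\theta\ell(r)+(1-\theta)\ell(s)+\mu_n(g_{r,t,s})-\rho(g_{r,t,s})\big\}.
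\end{equation}
Here $(r,s,\theta)$ ranges over the compact set given by $c\leq r\leq t\leq s\leq d$, $0\le\theta\le1$ and $\theta r+(1-\theta)s=t$. We use $0\cdot\infty=0$, and $g_{r,t,s}=0$ if $r=t$ or $s=t$; in those cases the expression in braces is $\ell(t)$. In particular $\ell_n\leq\ell$ and $\ell_n(c)=\ell_n(d)=0$. If $\ell_n(t)<\ell(t)$, a minimizer has $r<t<s$, and $H_n$ is affine on $[r,s]$. Hence
\begin{equation}\label{eq:noncontact}
\ell_n''=\rho-\mu_n\quad\text{on the open set }\{\ell_n<\ell\}.
\end{equation}

The expressions in \eqref{eq:minorant} are lower semicontinuous in $(r,s,\theta)$ and increase with $n$. By \eqref{eq:potential} their limit is $\ell(t)+\nu(g_{r,t,s})-\rho(g_{r,t,s})\geq\ell(t)$. By compactness, $\ell_n(t)\uparrow\ell(t)$ for each $t\in[c,d]$.

Choose $c<c_0<d_0<d$ such that $\rho$ is carried by $[c_0,d_0]$ and
\begin{equation}\label{eq:slopes}
\ell(t)>\tfrac12\nu_0\{c\}(t-c)\ \text{ on }(c,c_0],\qquad
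\ell(t)>\tfrac12\nu_0\{d\}(d-t)\ \text{ on }[d_0,d).
\end{equation}
This is possible by irreducibility. Fix $n$ so large that $\ell_n>0$ on the compact set $[c_0,d_0]$, and that $\ell_n$ satisfies the inequalities \eqref{eq:slopes} at $c_0$ and $d_0$.

We claim that $\ell_n$ satisfies \eqref{eq:slopes} throughout. Indeed, the continuous function $\ell_n(t)-\frac12\nu_0\{c\}(t-c)$ vanishes at $c$. It is positive at $c_0$ and at the points of $(c,c_0)$ where $\ell_n=\ell$. By \eqref{eq:noncontact} it is concave on each of the remaining open intervals of $(c,c_0)$. So it is positive on $(c,c_0]$. The other end is symmetric. In particular $\ell_n>0$ on $J$.

\emph{Step 2: a finite pair.} Put $\mu'=\mu_n$, and extend $\ell_n$ by zero to $\RR$. Near each endpoint of $[c,d]$ the function $\ell_n$ is convex and non-negative, and it vanishes at the endpoint. So its one-sided derivatives there are finite, and
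\[
\tilde\nu:=\ell_n''+\mu'=H_n''|_J+\rho+\ell_n'(c+)\,\delta_c-\ell_n'(d-)\,\delta_d
\]
is a finite positive measure. By Step 1, $\tilde\nu\geq\frac12\nu_0$. Since $\ell_n$ has compact support, $\tilde\nu$ and $\mu'$ have the same mass and first moment, and $\ell_n=P_{\tilde\nu}-P_{\mu'}=C_{\tilde\nu}-C_{\mu'}$. As $\ell_n>0$ on $J$, these measures are nonzero, and by Jensen's inequality $\tilde\nu$ is not a point mass.

We claim that $\tilde\nu\leq\nu$ outside $K=K(\nu)$. Let $W$ be an open interval with $\nu(W)<\infty$. It suffices to prove that $\psi=\ell_n+P_{\mu'}-P_{\nu|_W}$ is concave on $W$, since $\psi''=\tilde\nu-\nu$ there. As $\psi$ is continuous, it is enough to show for each $t\in W$ that
\begin{equation}\label{eq:midpoint}
\psi(t)\geq\tfrac12\big(\psi(t-h)+\psi(t+h)\big)\quad\text{for all sufficiently small }h>0 .
\end{equation}
If $\ell_n(t)<\ell(t)$, then $\tilde\nu=\rho\leq\nu$ near $t$ by \eqref{eq:noncontact}, and \eqref{eq:midpoint} follows. If $\ell_n(t)=\ell(t)$, put $g=g_{t-h,t,t+h}$. Then \eqref{eq:potential}, together with $\ell\geq\ell_n$ and $\mu\geq\mu'$, gives
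\[
\ell_n(t)+\nu(g)\geq\tfrac12\big(\ell_n(t-h)+\ell_n(t+h)\big)+\mu'(g).
\]
By \eqref{eq:tent} this is \eqref{eq:midpoint}. The claim is proved, and we can write
\[
\tilde\nu=\nu_1+\xi,\qquad \nu_1=\tilde\nu|_{\RR\setminus K}+\tfrac12\nu_0|_K,
\]
where $\frac12\nu_0\leq\nu_1\leq\nu$ and $\xi$ is a finite positive measure carried by $K$.

\emph{Step 3: replacing $\xi$ by nearby mass of $\nu$.} Let $[c_1,d_1]\subset J$ be the convex hull of the support of $\mu'$. Given $\e>0$, we construct a measure $\xi_\e\leq\nu$, obtained from $\xi$ by moving mass a distance at most $\e$, such that
\begin{equation}\label{eq:moved}
P_{\xi_\e}\leq P_\xi+\ell\ \text{ on }(-\infty,c_1],\qquad C_{\xi_\e}\leq C_\xi+\ell\ \text{ on }[d_1,\infty).
\end{equation}
Write $\xi=\sum_{j\geq1}\xi^j$, where each $\xi^j$ is carried by $\{c\}$, by $\{d\}$, or by a compact subset of $J$. For $0<\eta_j\leq\e$, split $\xi^j$ into finitely many pieces, say $N_j$, each carried by an open interval of length $\eta_j$ that meets $K$. Since $\nu$ is infinite on these intervals, each piece can be replaced by a measure of the same mass, carried by the same interval and dominated by $2^{-j}N_j^{-1}\nu$. The sum $\zeta^j$ of the new pieces satisfies $\zeta^j\leq2^{-j}\nu$ and $|P_{\zeta^j}-P_{\xi^j}|\leq\eta_j|\xi^j|$.

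If $\xi^j$ is carried by $\{c\}$, then $P_{\zeta^j}\leq P_{\xi^j}$, because $\zeta^j$ is carried by $[c,d]$. Otherwise there is $c'\in(c,c_1)$ such that $P_{\zeta^j}=0$ on $(-\infty,c']$ for all small $\eta_j$, and $\ell$ has a positive lower bound on $[c',c_1]$. In either case, for small $\eta_j$ we have $P_{\zeta^j}\leq P_{\xi^j}+2^{-j}\ell$ on $(-\infty,c_1]$. The symmetric statement holds on $[d_1,\infty)$. So $\xi_\e=\sum_j\zeta^j$ satisfies \eqref{eq:moved}.

As $\e\to0$, the moments of $\nu_1+\xi_\e$ converge to those of $\tilde\nu$. The Gram matrix of the functions $1,y$ in $L^2(\tilde\nu)$ is invertible. Hence for small $\e$ there are affine functions $\phi_\e$, tending to $1$ uniformly on $[c,d]$, such that $\nu'=\phi_\e\cdot(\nu_1+\xi_\e)$ has the same mass and first moment as $\tilde\nu$. The function $\ell'=P_{\nu'}-P_{\mu'}=C_{\nu'}-C_{\mu'}$ tends to $\ell_n$ uniformly. Fix $\e$ so small that $\frac12\leq\phi_\e\leq2$ on $[c,d]$ and $0<\ell'\leq2\ell_n$ on $[c_1,d_1]$. Then $\mu'\lhd\nu'$ and $\frac14\nu_0\leq\nu'\leq4\nu$. On $(-\infty,c_1]$ we have $P_{\mu'}=0$, so by \eqref{eq:moved}
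\[
\ell'=P_{\nu'}\leq2(P_{\tilde\nu}+\ell)=2(\ell_n+\ell)\leq4\ell .
\]
The same bound holds on $[d_1,\infty)$ by symmetry.
\end{proof}

\begin{pro}\label{pro:decomposition}
If $(\mu,\nu)$ is irreducible, there are finite measures $\mu_i\lhd\nu_i$, $i\geq1$, with $\mu=\sum_i\mu_i$ and $\nu=\sum_i\nu_i$.
\end{pro}

\begin{proof}
Let $J=(c,d)$ and $\ell$ be as in the definition of irreducibility, and let $J_i$ be compact intervals increasing to $J$. Write $\mu=u_1\omega$ and $\nu=v_1\omega$ with $\omega$ finite, and put $\ell^{(1)}=\ell$.

Suppose that $(u_i\omega,v_i\omega)$ is irreducible on $J$ with potential $\ell^{(i)}$. Apply Lemma \ref{lem:key} to this pair with
\[
\mu_0=\min\{u_i,1\}\,1_{J_i}\,\omega,\qquad \nu_0=\min\{v_i,1\}\,1_{J_i\cup\{c,d\}}\,\omega ,
\]
and set $\mu_i=\mu'/8$, $\nu_i=\nu'/8$. Let $u_{i+1},v_{i+1}\geq0$ be obtained from $u_i,v_i$ by subtracting the finite densities of $\mu_i,\nu_i$. By Lemma \ref{lem:check}, the finite continuous function $k_i=P_{\nu_i}-P_{\mu_i}$ is a potential for $(\mu_i,\nu_i)$, and $k_i\leq\ell^{(i)}/2$. So $\ell^{(i+1)}=\ell^{(i)}-k_i$ is a potential for $(u_{i+1}\omega,v_{i+1}\omega)$, positive exactly on $J$. As $h\downarrow0$ we have $k_i(c+h)/h\to\nu_i\{c\}$ and $k_i(d-h)/h\to\nu_i\{d\}$. Hence the inequalities at the endpoints persist, and the new pair is irreducible on $J$.

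At almost every point of $J$ we have $u_i\geq u_{i+1}+\frac18\min\{u_i,1\}$ for all large $i$. Where $u_1<\infty$ this forces $u_i\to0$. Where $u_1=\infty$, the density of $\mu_i$ is at least $\frac18$ for all large $i$. In both cases the densities of the $\mu_i$ add up to $u_1$. The same argument on $[c,d]$, with $\frac1{32}$ in place of $\frac18$, gives $\sum_i\nu_i=\nu$.
\end{proof}

\section{Exact Schur-Horn theorems in II$_\infty$-factors}\label{sec:SH}

We first treat irreducible pairs, by reduction to Theorem \ref{teo:finite}. Some care is needed, since $b$ need not commute with any nonzero finite projection.

\begin{pro}\label{pro:irreducible}
Let $a\in\asa$ and $b\in\msa$. If $(m_a,m_b)$ is irreducible, then $a\in E_\cA(\um(b))$.
\end{pro}

\begin{proof}
We may assume that $\cA$ is diffuse. Let $(m_a,m_b)$ be irreducible on $J$ with potential $\ell$. We first find a partition $\{f_j\}$ of $I$ into finite projections such that $(m_a,m_{b'})$ is irreducible, where $b'=\sum_jf_jbf_j$.

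If $\tau(I)<\infty$ or $\sess(b)=\{\alpha,\beta\}$, we use finite spectral projections of $b$ and finite subprojections of its eigenprojections, and then $b'=b$. Otherwise $\sess(b)$ meets $(\alpha,\beta)$. We proceed in the same way outside $(\alpha,\beta)$. We write $(\alpha,\beta)$ as a disjoint union of intervals $[t_k,t_{k+1})$, $k\in\mathbb Z$, and split each $p^b[t_k,t_{k+1})$ arbitrarily into finite projections. A compression of an operator whose spectral measure is carried by $[t_k,t_{k+1})$ has the same property. So $m_{b'}$ agrees with $m_b$ outside $(\alpha,\beta)$, and gives the same mass to each $[t_k,t_{k+1})$. Hence $\alpha,\beta$ are also the extreme points of $\sess(b')$, and $P_{b'}=P_b$, $C_{b'}=C_b$.

Let $\ell'=\infty$ on $(\alpha,\beta)$ and $\ell'=\ell$ elsewhere. This function is lower semicontinuous. It satisfies \eqref{eq:onesided} for $(m_a,m_{b'})$, since $P_b=C_b=\infty$ on $(\alpha,\beta)$. For a triple in $[\alpha,\beta]$, the left side of \eqref{eq:potential} is now infinite. So is the right side: this is clear unless $(r,s)=(\alpha,\beta)$, and in that case the right side is unchanged and equals $\ell(t)+m_b(g_t)=\infty$. By Lemma \ref{lem:check}, $\ell'$ is a potential for $(m_a,m_{b'})$. As $\ell'\geq\ell$ and $(\alpha,\beta)\subset J$, this pair is irreducible on $J$.

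By Proposition \ref{pro:decomposition}, $m_a=\sum_i\mu_i$ and $m_{b'}=\sum_i\nu_i$ with $\mu_i\lhd\nu_i$. Let $S_i$ be the convex hull of the support of $\mu_i$, and let $\gamma_i>0$ be the minimum of $C_{\nu_i}-C_{\mu_i}$ on $S_i$. Let $\cF_i$ consist of the functions $1$, $y$, $1_{S_i}(y)$, and $(y-t)_+$ for $t$ in a finite $\gamma_i/(4|\mu_i|)$-dense subset of $S_i$. Let $\cB$ be a masa containing $b'$ and all the $f_j$; it is diffuse, and $\tau|_\cB$ is semifinite. Apply Lemma \ref{lem:lyapunov} with the sets $\cF_i$ to $a\in\cA$ and to $b'\in\cB$. We obtain partitions $\{p_i\}\subset\cA$ and $\{q_i\}\subset\cB$ of $I$ with $\tau(p_i)=\tau(q_i)=|\mu_i|$. By the choice of $\cF_i$ and the Lipschitz property of the functions $C$, we have $ap_i\lhd b'q_i$, the distributions being computed in the respective corners.

The operator $b'q_i$ is the pinching of $q_ibq_i$ by the projections $f_jq_i$. So $ap_i\lhd q_ibq_i$ by \eqref{eq:pinching}. Choose $w\in\um$ with $wq_iw^*=p_i$ for all $i$. Theorem \ref{teo:finite} gives unitaries $u_i\in p_i\m p_i$ with $E_\cA(u_iwbw^*u_i^*)=ap_i$. Since $p_i\in\cA$, the unitary $u=(\sum_iu_i)w$ satisfies $E_\cA(ubu^*)=a$.
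\end{proof}

Let $\ell$ be a potential for $(m_a,m_b)$. We denote by
\[
Z_\ell=\RR\setminus\bigcup_J\overline J
\]
the set of its zeros that are not endpoints of a component $J$. Recall the sets $\Lambda(J,t)$ from \eqref{eq:Lambda}. Our main theorem holds for $\m$ of either type II$_1$ or II$_\infty$.

\begin{teo}[Schur-Horn theorem for the unitary orbit]\label{teo:main}
Let $a\in\asa$ and $b\in\msa$. Then $a\in E_\cA(\um(b))$ if and only if $(m_a,m_b)$ has a potential $\ell$ with the following two properties:
\begin{enumerate}
\item there is a partial isometry $v\in\m$ with $v^*v=p^b(Z_\ell)$, $vv^*=p^a(Z_\ell)$ and $vbv^*=a\,p^a(Z_\ell)$;
\item for each point $t$ that is an endpoint of a component of $\ell$,
\[
m_b\{t\}\in m_a\{t\}+\sum_{J}\Lambda(J,t),
\]
where $J$ runs over the one or two components with endpoint $t$.
\end{enumerate}
\end{teo}

\begin{proof}
\emph{Necessity.} The conditions are invariant under unitary conjugation of $b$, so we may assume that $E_\cA(b)=a$. Put
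\[
L(t)=E_\cA((b-t)_+)-(a-t)_+=E_\cA((t-b)_+)-(t-a)_+ .
\]
The operator $E_\cA((b-t)_+)$ dominates both $0$ and $a-t$, and $\cA$ is abelian; so $L(t)\geq0$. Let $\ell(t)=\tau(L(t))$. This function has bounded support, and it is lower semicontinuous because $L$ is norm-continuous and $\tau$ is normal. By \eqref{eq:tent},
\[
L(t)+E_\cA(g_{r,t,s}(b))=\theta L(r)+(1-\theta)L(s)+g_{r,t,s}(a).
\]
All the terms are positive, and taking traces shows that $\ell$ is a potential for $(m_a,m_b)$.

Suppose that $\ell(t)=0$, and let $q=p^a(-\infty,t]$. Then $E_\cA(q(b-t)_+q)=0$, so $(b-t)_+q=0$. Together with the symmetric argument this gives
\begin{equation}\label{eq:sandwich}
p^b(t,\infty)\leq p^a(t,\infty)\leq p^a[t,\infty)\leq p^b[t,\infty).
\end{equation}
In particular the two middle projections commute with $b$. So for each component $J$ the projection $p_J=p^a(J)$ commutes with $b$, and $p_J\leq p^b(\overline J)$. The projection $p_0=I-\sum_Jp_J$ also commutes with $b$. We claim that
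\[
p_0\,p^b(t,\infty)\leq p_0\,p^a(t,\infty)\leq p_0\,p^b[t,\infty),\qquad t\in\RR .
\]
If $\ell(t)=0$ this follows from \eqref{eq:sandwich}. If $t$ lies in a component $(c,d)$, it follows from \eqref{eq:sandwich} at $c$ and at $d$, since the middle term equals both $p_0\,p^a(c,\infty)$ and $p_0\,p^a[d,\infty)$. By right continuity in $t$ the first inequality is an equality, so $bp_0=ap_0$. Thus, for every Borel set $S$,
\[
p^b(S)=p_0\,p^a(S)+\sum_Jp_J\,p^b(S\cap\overline J).
\]
This gives (1), with $v=p^a(Z_\ell)$. It also gives (2), once we show that $\tau(p_J\,p^b\{t\})\in\Lambda(J,t)$ for each endpoint $t$ of a component $J=(c,d)$.

By symmetry let $t=c$, and put $z=\tau(p_J\,p^b\{c\})$. By \eqref{eq:sandwich}, both $a$ and $b$ are at most $c$ on $p^a(-\infty,c]$ and at least $d$ on $p^a[d,\infty)$. So for $0<h<d-c$,
\[
L(c+h)=L(c+h)\,p_J=E_\cA((c+h-b)_+\,p_J)-(c+h-a)_+\,p_J .
\]
Hence $L(c+h)/h$ converges boundedly and strongly to $E_\cA(p_J\,p^b\{c\})$ as $h\downarrow0$. Normality of $\tau$ gives $z\leq D(J,c)$. The same formula shows that $\ell(c+h)/h\leq z+m_b(c,c+h)$. If $c\notin K(m_b|_J)$ the last term tends to $0$, and then $z=D(J,c)$.

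\emph{Sufficiency.} For each endpoint $t$, use (2) to write $m_b\{t\}=m_a\{t\}+\sum_Jz_{J,t}$ with $z_{J,t}\in\Lambda(J,t)$. Split $p^b\{t\}$ accordingly into a projection equivalent to $p^a\{t\}$ and projections $q_{J,t}$ of trace $z_{J,t}$. For a component $J=(c,d)$, put
\[
p_J=p^a(J),\qquad q_J=p^b(J)+q_{J,c}+q_{J,d}.
\]
By Lemma \ref{lem:component}, $p_J$ and $q_J$ are equivalent, and the distributions of $ap_J$ and $bq_J$ in their corners form an irreducible pair. Adding $v$ to partial isometries that implement all these equivalences, we get $w\in\um$ with
\[
wq_Jw^*=p_J,\qquad wbw^*=ap_0+\sum_Jwbq_Jw^*,\qquad\text{where }p_0=I-\sum_Jp_J .
\]
Proposition \ref{pro:irreducible}, applied to $\cA p_J\subset p_J\m p_J$, gives unitaries $u_J\in p_J\m p_J$ with $E_\cA(u_Jwbq_Jw^*u_J^*)=ap_J$. Then $u=(p_0+\sum_Ju_J)w$ satisfies $E_\cA(ubu^*)=a$.
\end{proof}

We call a potential \emph{admissible} if it has properties (1) and (2).

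\begin{rem}\label{rem:II1}
Property (2) is automatic at endpoints $t\notin\sess(b)$. Indeed, by Remark \ref{rem:local}, $m_b\{t\}-m_a\{t\}=\ell'(t+)-\ell'(t-)$. Each of the numbers $\ell'(t+)$ and $-\ell'(t-)$ equals $D(J,t)$ if a component $J$ is adjacent to $t$ on that side, and is $0$ otherwise.

In a II$_1$-factor the only candidate for a potential is $\ell=C_b-C_a$. So there the theorem says that $a\in E_\cA(\um(b))$ if and only if $\tau(a)=\tau(b)$, $\ell\geq0$, and (1) holds. If $m_a=m_b$, then $Z_\ell=\RR$ and the condition is that $a\in\um(b)$. Thus some reference to unitary equivalence is unavoidable.
\end{rem}

For the closed orbit both properties disappear, and the answer is purely spectral. The following theorem answers the question in \cite[Remark 5.6]{AM}.

\begin{teo}[Schur-Horn theorem for the closed unitary orbit]\label{teo:closed}
Let $a\in\asa$ and $b\in\msa$. Then $a\in E_\cA\big(\overline{\um(b)}^{\,\cT}\big)$ if and only if $(m_a,m_b)$ has a potential.

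Explicitly, let $\m$ be of type II$_\infty$, and let $\alpha=\min\sess(b)$, $\beta=\max\sess(b)$. Then $a\in E_\cA\big(\overline{\um(b)}^{\,\cT}\big)$ if and only if $a\prec b$ and the excesses
\[
\sigma_-=\liminf_{t\uparrow\alpha}\tau\big((t-b)_+-(t-a)_+\big),\qquad
\sigma_+=\liminf_{t\downarrow\beta}\tau\big((b-t)_+-(a-t)_+\big)
\]
satisfy the following:
\begin{enumerate}
\item if $\alpha=\beta$, then
\[
\tau((\alpha-a)_+)<\infty\ \Rightarrow\ \sigma_-\leq\sigma_+,\qquad
\tau((a-\beta)_+)<\infty\ \Rightarrow\ \sigma_+\leq\sigma_-;
\]
\item if $\alpha<\beta$, then $\tau((\beta-a)_+)+\sigma_+=\tau((a-\alpha)_+)+\sigma_-=\infty$, and
\[
\tau(g_{\alpha,t,\beta}(b))\leq\tau(g_{\alpha,t,\beta}(a))+\frac{\beta-t}{\beta-\alpha}\,\sigma_-+\frac{t-\alpha}{\beta-\alpha}\,\sigma_+,\qquad\alpha<t<\beta .
\]
\end{enumerate}
\end{teo}

\begin{proof}
The explicit form follows from the first assertion, Lemma \ref{lem:majorization} and Proposition \ref{pro:explicit}.

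Let $a=E_\cA(x)$ with $x$ in the closed orbit of $b$. By Theorem \ref{teo:main}, $(m_a,m_x)$ has a potential. By Lemma \ref{lem:orbit}, $m_x(g)=m_b(g)$ for every continuous $g\geq0$. So the same function is a potential for $(m_a,m_b)$.

Conversely, let $\ell$ be a potential for $(m_a,m_b)$. For each component $J$, let $\nu_J$ be the measure of Lemma \ref{lem:component} with $z_t=D(J,t)$ at both endpoints. Put $p_J=p^a(J)$ and $p_0=I-\sum_Jp_J$. The measure $\nu_J$ is a countable sum of finite measures and has mass $\tau(p_J)$, so it is the distribution of some selfadjoint $x_J\in p_J\m p_J$. By Proposition \ref{pro:irreducible} we may choose $x_J$ with $E_\cA(x_J)=ap_J$. Then $x=ap_0+\sum_Jx_J$ satisfies
\[
E_\cA(x)=a,\qquad m_x=m_a|_{\{\ell=0\}}+\sum_J\nu_J .
\]
Adding the identities \eqref{eq:potential} for the potentials $1_J\ell$, we see that $\ell$ is also a potential for $(m_a,m_x)$.

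By construction $m_x=m_b$ on the open set $\{\ell>0\}$. Let $\ell(t)=0$. Then \eqref{eq:potential} gives $m_x(g_{r,t,s})=m_b(g_{r,t,s})$ for all $r<t<s$, so $t\in K(m_x)$ if and only if $t\in K(m_b)$. If $t$ belongs to neither set, Remark \ref{rem:local} gives $m_x=m_a+\ell''=m_b$ near $t$. Thus $K(m_x)=K(m_b)$, and the two measures agree outside this set. Therefore they agree on open sets, and $x$ lies in the closed orbit of $b$ by Lemma \ref{lem:orbit}.
\end{proof}

In a II$_1$-factor the first assertion is the theorem of Ravichandran \cite[Theorem 5.7]{Rav}. From now on $\m$ is of type II$_\infty$. In most situations Theorem \ref{teo:main} need only be tested on the explicit potential of Proposition \ref{pro:explicit}.

\begin{cor}\label{cor:max}
Suppose that $(m_a,m_b)$ has a potential. If $\alpha<\beta$, assume also that
\begin{itemize}
\item $\sigma_->0$, or $m_b[\alpha,\alpha+h)=\infty$ for all $h>0$; and
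\item $\sigma_+>0$, or $m_b(\beta-h,\beta]=\infty$ for all $h>0$.
\end{itemize}
Then $a\in E_\cA(\um(b))$ if and only if $\lmax$ is admissible. This applies in particular whenever $b$ is $\tau$-compact, that is $\sess(b)=\{0\}$, and whenever $\sigma(b)\subset[\alpha,\beta]$.
\end{cor}

\begin{proof}
Let $\ell\neq\lmax$ be admissible; we show that $\lmax$ is admissible too. Since $\ell\leq\lmax$, we have $Z_{\lmax}\subset Z_\ell$, so property (1) passes to $\lmax$. The two potentials agree outside $[\alpha,\beta]$, so property (2) passes to $\lmax$ at endpoints outside this interval. If $\alpha=\beta$, then $\lmax(\alpha)>0$ and there is nothing more to check.

Let $\alpha<\beta$. Either $\lmax=\infty$ on $(\alpha,\beta)$, or $\lmax-\ell$ is a nonzero non-negative affine function on $[\alpha,\beta]$ by \eqref{eq:potential}. So $(\alpha,\beta)$ lies in a component $J$ of $\lmax$. Suppose that $\alpha$ is an endpoint of $J$, so that $\sigma_-=0$. Admissibility of $\ell$ gives $m_b\{\alpha\}=m_a\{\alpha\}+z_-+z_+$. Here $z_-$ and $z_+$ are the contributions of the components of $\ell$ adjacent to $\alpha$ on the left and on the right, and are $0$ if there is no such component; when $\alpha\in Z_\ell$ we use property (1). Nothing changes on the left when we pass to $\lmax$, and $z_+\leq D(J,\alpha)$, computed for $\lmax$. If $\alpha\in K(m_b|_J)$, then $z_+\in\Lambda(J,\alpha)$. Otherwise the hypothesis gives $m_b\{\alpha\}=\infty$, and the equality survives when $z_+$ is increased to $D(J,\alpha)$. The point $\beta$ is treated in the same way.
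\end{proof}

\begin{rem}
Outside the scope of Corollary \ref{cor:max}, potentials other than $\lmax$ are needed. Take $a=b\in\cA$ with distribution $\infty\cdot\delta_{1/2}+\sum_{n\geq1}(\delta_{-1/n}+\delta_{1+1/n})$. The potential $\ell=0$ is admissible. But $\lmax=\infty\cdot1_{(0,1)}$ is not, since $\Lambda((0,1),0)=\{\infty\}$ and $m_b\{0\}=0$. In $B(H)$, a recursive procedure that may take infinitely many steps is used in \cite{BJ2} to deal with this kind of decoupling.
\end{rem}

We record some special cases. They correspond to results in $B(H)$ from \cite{AK,KW}, \cite{Kadison}, \cite{MT} and \cite{LW,BJ3}, respectively. For positive trace-class $b$, item (1) is the result of \cite{Rav} mentioned in the introduction.

\begin{cor}\label{cor:cases}
Let $a\in\asa$ and $b\in\msa$.
\begin{enumerate}
\item If $\tau(|b|)<\infty$, or if $b$ is positive and $\tau$-compact, then $a\in E_\cA\big(\overline{\um(b)}^{\,\cT}\big)$ if and only if $a\prec b$ and $\tau(a)=\tau(b)$, the value $\infty$ being allowed.
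\item If $b$ is a projection with $\tau(b)=\tau(b^\perp)=\infty$, then $a\in E_\cA(\um(b))$ if and only if $0\leq a\leq I$ and $\tau(a)=\tau(I-a)=\infty$.
\item If $\sigma(b)\subset[\alpha,\beta]$, $p^a(\alpha,\beta)=I$ and $\tau((a-\alpha)(\beta-a))=\infty$, then $a\in E_\cA(\um(b))$.
\item Let $b$ be positive and $\tau$-compact, with $m_b(0,\infty)=\infty$. Suppose that $a\geq0$, $\tau(a)=\tau(b)$, and $C_a<C_b$ on $(0,\|b\|)$. Then $a\in E_\cA(\um(b))$ if and only if
\[
m_a\{0\}\leq m_b\{0\}\leq m_a\{0\}+\liminf_{t\downarrow0}\frac{C_b(t)-C_a(t)}t .
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) Here $\alpha=\beta=0$. Let $a\prec b$. By \eqref{eq:excess}, $\tau(b_\pm)=\tau(a_\pm)+\sigma_\pm$. If $\tau(|b|)<\infty$, the condition in Theorem \ref{teo:closed} is $\sigma_+=\sigma_-$. If $b\geq0$, then $a\geq0$ and $\sigma_-=0$, and the condition is that $\sigma_+=0$ whenever $\tau(a)<\infty$. In both cases it amounts to $\tau(a)=\tau(b)$.

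(2) The orbit of $b$ is closed by Lemma \ref{lem:orbit}. Apply Theorem \ref{teo:closed} with $\alpha=0$, $\beta=1$, $\sigma_\pm=0$ and $g_{0,t,1}(b)=0$.

(3) By Proposition \ref{pro:explicit}, $\infty\cdot1_{(\alpha,\beta)}$ is a potential. So $(m_a,m_b)$ is irreducible, and Proposition \ref{pro:irreducible} applies.

(4) We have $a\prec b$, so by (1) a potential exists. The only component of $\lmax$ is $(0,\|b\|)$, and neither measure charges $Z_{\lmax}$. By Corollary \ref{cor:max} and Remark \ref{rem:II1}, only property (2) at $t=0$ remains, and this is the stated condition.
\end{proof}

We end by comparing the exact sets with the set in \eqref{eq:AM}. For approximate results in norm, see also \cite{BR,Rav}.

\begin{cor}\label{cor:closure}
For every $b\in\msa$,
\[
\overline{E_\cA(\um(b))}^{\,\|\cdot\|}=\overline{E_\cA(\um(b))}^{\,\cT}=\{a\in\asa:\ a\prec b\}.
\]
If $\cA$ is diffuse, this set equals $E_\cA\big(\overline{\um(b)}^{\,\cT}\big)$ only when $b$ is a scalar.
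\end{cor}

\begin{proof}
The set on the right is $\cT$-closed, and it contains $E_\cA(\um(b))$ by Theorem \ref{teo:closed}. For the converse, observe that if $a\prec b$ and $\sess(a)\subset(\alpha,\beta)$, then all the traces involving $a$ in Theorem \ref{teo:closed}(2) are infinite. By that theorem and Lemma \ref{lem:orbit}, such an $a$ lies in the norm closure of $E_\cA(\um(b))$.

Now let $a\prec b$ and $0<\e<1$. If $\alpha<\beta$, the observation applies to $(1-\e)a+\frac\e2(\alpha+\beta)I$ and $b$. If $\alpha=\beta$, we may assume that both are $0$. Choose a projection $q$ commuting with $b$ such that $q$ and $q^\perp$ are infinite and $p^b(\e,\infty)\leq q\leq p^b[-\e,\infty)$. Then $b'=b+\e(q-q^\perp)$ has essential spectrum $\{-\e,\e\}$, and $a\prec b'$ by Lemma \ref{lem:majorization}. So the observation applies to $a$ and $b'$. In both cases, letting $\e\to0$ proves the first assertion.

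If $b$ is not a scalar, then $P_b(\beta)>0$ or $C_b(\alpha)>0$; by symmetry assume the former. As $\cA$ is diffuse, some $a\in\asa$ has the same distribution as $\beta I+(b-\beta)_+$. Then $a\prec b$, $\sigma_+=0$ and $P_a(\beta)=0$. A potential would vanish at $\beta$, and \eqref{eq:onesided} would give $P_b(\beta)=0$. So $a\notin E_\cA\big(\overline{\um(b)}^{\,\cT}\big)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM1}
M.~Argerami and P.~Massey.
\newblock A Schur-Horn theorem in II$_1$ factors.
\newblock {\em Indiana Univ. Math. J.}, 56(5):2051--2059, 2007.

\bibitem{AM}
M.~Argerami and P.~Massey.
\newblock Schur-Horn theorems in II$_\infty$-factors.
\newblock {\em Pacific J. Math.}, 261:283--310, 2013. Numbering as in arXiv:1105.6140.

\bibitem{AK}
W.~Arveson and R.~V. Kadison.
\newblock Diagonals of self-adjoint operators.
\newblock In {\em Operator theory, operator algebras, and applications}, volume 414 of {\em Contemp. Math.}, pages 247--263. Amer. Math. Soc., 2006.

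\bibitem{BHN}
M.~Beiglb\"ock, D.~Hobson, and D.~Norgilas.
\newblock The potential of the shadow measure.
\newblock arXiv:2008.09936.

\bibitem{BeJu}
M.~Beiglb\"ock and N.~Juillet.
\newblock On a problem of optimal transport under marginal martingale constraints.
\newblock {\em Ann. Probab.}, 44:42--106, 2016.

\bibitem{BR}
B.~V.~R. Bhat and M.~Ravichandran.
\newblock The Schur-Horn theorem for operators with finite spectrum.
\newblock {\em Proc. Amer. Math. Soc.}, 142, 2014. arXiv:1111.3833.

\bibitem{Bhatia}
R.~Bhatia.
\newblock {\em Matrix analysis}.
\newblock Springer-Verlag, New York, 1997.

\bibitem{BJ1}
M.~Bownik and J.~Jasper.
\newblock Diagonals of self-adjoint operators I: compact operators.
\newblock arXiv:2212.08182.

\bibitem{BJ2}
M.~Bownik and J.~Jasper.
\newblock Diagonals of self-adjoint operators II: non-compact operators.
\newblock arXiv:2304.14468.

\bibitem{BJ3}
M.~Bownik and J.~Jasper.
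\newblock Diagonals of self-adjoint operators III: the kernel problem for compact operators.
\newblock arXiv:2612.05837.

\bibitem{DFHS}
K.~Dykema, J.~Fang, D.~Hadwin, and R.~Smith.
\newblock The carpenter and Schur-Horn problems for masas in finite factors.
\newblock {\em Illinois J. Math.}, 56, 2012. arXiv:1110.6500.

\bibitem{FK}
T.~Fack and H.~Kosaki.
\newblock Generalized $s$-numbers of $\tau$-measurable operators.
\newblock {\em Pacific J. Math.}, 123(2):269--300, 1986.

\bibitem{Horn}
A.~Horn.
\newblock Doubly stochastic matrices and the diagonal of a rotation matrix.
\newblock {\em Amer. J. Math.}, 76:620--630, 1954.

\bibitem{Kadison}
R.~V. Kadison.
\newblock The Pythagorean theorem. II. The infinite discrete case.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 99(8):5217--5222, 2002.

\bibitem{KW}
V.~Kaftal and G.~Weiss.
\newblock An infinite dimensional Schur-Horn theorem and majorization theory.
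\newblock {\em J. Funct. Anal.}, 259(12):3115--3162, 2010.

\bibitem{Lind}
J.~Lindenstrauss.
\newblock A short proof of Liapounoff's convexity theorem.
\newblock {\em J. Math. Mech.}, 15:971--972, 1966.

\bibitem{LW}
J.~Loreaux and G.~Weiss.
\newblock Majorization and a Schur-Horn theorem for positive compact operators, the nonzero kernel case.
\newblock {\em J. Funct. Anal.}, 268:703--731, 2015.

\bibitem{MT}
V.~M\"uller and Yu.~Tomilov.
\newblock Diagonals of operators and Blaschke's enigma.
\newblock {\em Trans. Amer. Math. Soc.}, 372:3565--3595, 2019.

\bibitem{Neumann}
A.~Neumann.
\newblock An infinite-dimensional version of the Schur-Horn convexity theorem.
\newblock {\em J. Funct. Anal.}, 161(2):418--451, 1999.

\bibitem{Rav}
M.~Ravichandran.
\newblock The Schur-Horn theorem in von Neumann algebras.
\newblock arXiv:1209.0909.

\bibitem{Schur}
I.~Schur.
\newblock \"Uber eine Klasse von Mittelbildungen mit Anwendungen auf die Determinantentheorie.
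\newblock {\em Sitzungsber. Berl. Math. Ges.}, 22:9--20, 1923.

\bibitem{Sherman}
D.~Sherman.
\newblock Unitary orbits of normal operators in von Neumann algebras.
\newblock {\em J. Reine Angew. Math.}, 605:95--132, 2007. arXiv:math/0509691.

\end{thebibliography}

\end{document}
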